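\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{Corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\ma}{\measuredangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cont}{cont}

\title{Finiteness theorems for globally hyperbolic spacetimes with a one-sided timelike curvature bound}
\author{Claude}
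\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Lorentzian versions of Gromov's Betti number theorem, of the Margulis lemma of Fukaya and Yamaguchi, and of the Grove--Petersen--Wu finiteness theorem. The only curvature assumption is a one-sided bound on timelike planes. The size of the spacetime is measured by the time separations of four points, and no bound is imposed on the geometry of any Cauchy hypersurface. The starting point is a finite version of the stacking principle behind the synthetic splitting theorem \cite{BORS}: comparison with one point in the past and one in the future forces the energy of every timelike geodesic between them to be conserved up to a fixed factor. This ties the time separation to a Riemannian distance at all scales, which lets us develop a critical point theory and construct strictly concave functions.
\end{abstract}

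\tableofcontents

\section{Introduction}

Finiteness theorems say that a few numerical bounds on a Riemannian manifold leave room for only a limited amount of topology. The first of them, due to Cheeger \cite{Ch70}, requires two-sided bounds on the sectional curvature. It was later found that a lower bound is enough, because Toponogov's theorem gives control on distance functions far beyond the injectivity radius. The central results are those of Gromov \cite{Gr81}, Fukaya and Yamaguchi \cite{FY}, and Grove, Petersen and Wu \cite{GPW}, respectively. The three-dimensional case of the last one also relies on Perelman's work.

\begin{Theorem}\label{thm:riem}
Consider the closed Riemannian $n$-manifolds $N$ with sectional curvature $\geq-1$ and diameter $\leq D$.
\begin{enumerate}
\item The sum of the Betti numbers of $N$, over any field, is at most $C(n,D)$.
\item If $D\leq\varepsilon(n)$, then $\pi_1(N)$ is virtually nilpotent.
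\item For every $v>0$, those $N$ with volume $\geq v$ fall into finitely many homeomorphism types.
\end{enumerate}
\end{Theorem}

In Lorentzian signature, the counterpart of a lower curvature bound is the condition $K(\Pi)\leq\kappa$ for all timelike planes $\Pi$. Harris \cite{Ha} derived a triangle comparison theorem from it, and Beem, Ehrlich, Markvorsen and Galloway \cite{BEMG} proved the splitting theorem for $\kappa=0$. Beran, Ohanyan, Rott and Solis \cite{BORS} extended the latter to the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS}. Recently, Gigli, Graf, McCann, Ohanyan, Woolgar and Zanardini \cite{GGMOWZ} obtained an almost-splitting theorem.

Finiteness has proved harder to transfer. The time separation has no compact balls, it vanishes on spacelike related pairs, and a curvature bound on timelike planes does not bound the intrinsic curvature of a Cauchy hypersurface. The problem was taken up by M\"uller \cite{Mu}. He proved homeomorphism finiteness for slabs between two Cauchy hypersurfaces, under a list of bounds strong enough to turn each slab into a Riemannian manifold with boundary of controlled geometry. The precompactness theorem of Mondino and S\"amann \cite{MS} combines a timelike curvature bound with bounds on the Ricci curvature, second fundamental form and diameter of a Cauchy hypersurface. Che, Gieger and S\"amann \cite{CGS} obtained doubling for diamonds from a lower timelike Ricci bound together with a sectional bound in the direction opposite to ours. To our knowledge, it has remained open whether any part of Theorem \ref{thm:riem} holds for spacetimes under the one-sided timelike bound alone.

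We show that all three parts do. The diameter bound is replaced by the following notion, named after the strainers of \cite{BGP}.

\begin{definition}[Strained diamonds]
Let $a\leq b$. The causal diamond $J(a,b)$ is \emph{$(\ell,L)$-strained}, where $\ell,L>0$, if there are points $o,q$ with
\[
\tau(o,a)\geq\ell,\qquad \tau(b,q)\geq\ell,\qquad \tau(o,q)\leq L .
\]
\end{definition}

In the next three statements, $(M,g)$ is a globally hyperbolic spacetime of dimension $n+1\geq2$ with $K(\Pi)\leq1$ for all timelike planes $\Pi$. Other curvature bounds reduce to this one by scaling.

\begin{Theorem}[Betti numbers]\label{thm:betti}
There is a constant $C=C(n,\ell,L)$ such that for every $(\ell,L)$-strained diamond $J\subset M$ and every field $\mathbb F$, the map $H_*(J;\mathbb F)\to H_*(M;\mathbb F)$ has rank at most $C$. In particular, if $J$ contains a Cauchy hypersurface $\Sigma$, then $\sum_i b_i(\Sigma;\mathbb F)\leq C$.
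\end{Theorem}

\begin{Theorem}[Margulis lemma]\label{thm:margulis}
There is $\varepsilon=\varepsilon(n)>0$ such that for every $(1,2+\varepsilon)$-strained diamond $J\subset M$, the image of $\pi_1(J)\to\pi_1(M)$ is virtually nilpotent. In particular, if $J$ contains a Cauchy hypersurface $\Sigma$, then $\pi_1(\Sigma)$ is virtually nilpotent.
\end{Theorem}

\begin{Theorem}[Finiteness]\label{thm:finite}
Fix $n,\ell,L$ and $v>0$. Consider all $(M,g)$ in which some $(\ell,L)$-strained diamond of volume $\geq v$ contains a Cauchy hypersurface $\Sigma$. If $n=3$, assume also that $M$ is orientable. Then there are only finitely many possibilities for $\Sigma$ up to homeomorphism, and for $M$ up to diffeomorphism.
\end{Theorem}

Applied to Lorentzian cones, these statements give back Theorem \ref{thm:riem}. Neither of the two lower bounds in the definition of a strained diamond can be dropped, and Theorems \ref{thm:betti} and \ref{thm:finite} fail under a timelike Ricci bound (see Section \ref{sec:appl}).

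The key idea comes from \cite[Sec.\ 4.1]{BORS}. There, comparison triangles along a complete timelike line are shown to stack, and comparison with the two ends of the line makes an angle both increasing and decreasing, hence constant. We replace the two ends by the points $o$ and $q$. Two opposite monotonicities survive, and they show that the boost of a timelike geodesic relative to a fixed observer field varies by a bounded factor. The convex functions involved are those used in \cite{GGMOWZ}. Our estimate is cruder than almost-splitting, but it holds near every point of the diamond and at every scale, which is what topological conclusions require. From there we adapt Gromov's critical point argument and Perelman's concave functions to the time separation.

Section \ref{sec:basic} contains the comparison results we need. In Section \ref{sec:strained} we prove the approximate stacking principle and derive covering estimates. Section \ref{sec:critical} treats critical points and local contractibility. The three theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:appl} discusses examples, a bound on the lifetime of closed universes, and further questions.

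\subsection*{Notation and conventions}

Spacetimes are smooth, connected and time oriented, with signature $(-,+,\dots,+)$. From now on $(M,g)$ is as in the theorems above. The curvature bound means that $g(R(X,u)u,X)\geq-g(X,X)$ whenever $u$ is unit timelike and $X\perp u$.

For timelike $\xi$ we put $\|\xi\|=\sqrt{-g(\xi,\xi)}$. The angle between future directed unit timelike vectors is given by $\cosh\ma(u,w)=-g(u,w)$. It is the distance function of the unit hyperboloid, a copy of $\mathbb H^n$. Time-reversed versions of statements are used without comment.

From Section \ref{sec:strained} on, $c$ and $C$ are positive constants depending only on $n,\ell,L$, which may change from line to line. Further dependence is shown by a subscript. A number is \emph{small} if it is less than a suitable constant of this kind.

\section{Basic comparison theory of spacetimes}\label{sec:basic}

The results of this section are known, cf.\ \cite{AH,Ha,ES}. We state them in the form in which they will be used.

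\subsection{Maximisers and support functions}

By global hyperbolicity, $\tau$ is finite and continuous and $\leq$ is closed \cite{BEE}. Any $x\ll y$ are joined by a \emph{maximiser}, by which we mean a future directed unit speed timelike geodesic $\sigma$ of length $\tau(x,y)$. We call $\tau(x,y)\sigma'(0)$ its \emph{initial vector}. If $x_i\to x$, $y_i\to y$ and $x\ll y$, then maximisers from $x_i$ to $y_i$ subconverge in $C^1$ to a maximiser from $x$ to $y$. We refer to this as \emph{compactness of maximisers}.

A \emph{lower support} of a function $f$ at $x$ is a smooth function $\varphi\leq f$ near $x$ with $\varphi(x)=f(x)$. We use two elementary facts about a continuous function $f$ on an interval. If $f$ has at every point a lower support whose derivative there lies in a fixed closed interval, then all difference quotients of $f$ lie in that interval. If $f$ has at every $s$ a lower support with $\varphi''(s)\geq k(s)$, where $k$ is continuous, then $f''\geq k$ in the sense of distributions.

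\begin{Lemma}[Hessian comparison]\label{lem:hess}
Let $\sigma$ be a maximiser of length $l$ from $x$ to $z$. Then $\tau(\cdot,z)$ has a lower support $\varphi$ at $x$ such that, at $x$,
\[
d\varphi=g(\sigma'(0),\cdot),\qquad \Hess\varphi\geq-\coth l\,(g+d\varphi\otimes d\varphi).
\]
Consequently, along any unit speed timelike geodesic $\gamma$ in $I^-(z)$, the function $f=\cosh\tau(\gamma(\cdot),z)$ satisfies $f''\geq f$.
\end{Lemma}

\begin{proof}
Split $\xi\in T_xM$ into its parts $\xi^\top,\xi^\perp$ tangent and normal to $\sigma$, and extend both by parallel transport. Put
\[
Y_\xi(t)=\Big(1-\frac tl\Big)\xi^\top+\frac{\sinh(l-t)}{\sinh l}\,\xi^\perp .
\]
For $\xi$ near $0$, the curve $t\mapsto\exp_{\sigma(t)}Y_\xi(t)$ is timelike and runs from $\exp_x\xi$ to $z$. Let $\varphi(\exp_x\xi)$ be its length. This is a lower support, and the first variation formula gives $d\varphi$. By the second variation formula and the curvature bound,
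\[
\Hess\varphi(\xi,\xi)\geq-\int_0^l\frac{\cosh^2(l-t)+\sinh^2(l-t)}{\sinh^2l}\,dt\;g(\xi^\perp,\xi^\perp)=-\coth l\;g(\xi^\perp,\xi^\perp).
\]
This is the claimed bound. It implies $\Hess\cosh\varphi\geq-\cosh l\cdot g$ at $x$, which gives the last assertion.
\end{proof}

\subsection{Hinges and volumes}

\begin{Lemma}[Hinge comparison]\label{lem:hinge}
Let $\sigma$ be a maximiser of length $l$ from $y$ to $z$. Let $\gamma$ be a future directed unit speed timelike geodesic with $\gamma(0)=y$, and put $\theta=\ma(\gamma'(0),\sigma'(0))$. Then
\[
\cosh\tau(\gamma(s),z)\geq H(s):=\cosh l\cosh s-\sinh l\sinh s\cosh\theta
\]
for all $s\leq0$, and for all $s>0$ such that $H>1$ on $[0,s]$. Moreover, for each $\Theta$ there is $C_\Theta$ such that if $\theta,l\leq\Theta$ and $|s|\leq l/C_\Theta$, then
\begin{equation}\label{eq:hinge}
\tau(\gamma(s),z)\geq l-s\cosh\theta-C_\Theta s^2/l .
\end{equation}
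\end{Lemma}

\begin{proof}
Put $f=\cosh\tau(\gamma(\cdot),z)$. As long as $\gamma(s)\ll z$ we have $(f-H)''\geq f-H$, so $(f-H)/\cosh s$ is a convex function of $\tanh s$. By Lemma \ref{lem:hess}, it vanishes at $0$ and has a lower support with derivative $0$ there. Hence $f\geq H$ on this interval, and by continuity the interval contains all the stated values of $s$.

The function $t=\operatorname{arcosh}H$ satisfies $t(0)=l$, $t'(0)=-\cosh\theta$ and $t''=-\coth t\,(t'^2-1)$. For $|s|\leq l/C_\Theta$ we have $t\geq l/2$, and $t'=H'/\sinh t$ is bounded in terms of $\Theta$. Taylor's formula gives \eqref{eq:hinge}.
\end{proof}

Let $\cD_p\subset T_pM$ consist of the future or past directed timelike $\xi$ for which $t\mapsto\exp_p(t\xi)$ is defined and maximising on $[0,1]$. Put
\[
\omega_p(\xi)=|\det d_\xi\exp_p|\,\Big(\frac{\|\xi\|}{\sinh\|\xi\|}\Big)^n\quad\text{for }\xi\in\cD_p,
\]
and $\omega_p=0$ elsewhere. Integrals over $T_pM$ refer to the Lebesgue measure determined by $g$.

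\begin{Lemma}[Volume comparison]\label{lem:bishop}
We have $0\leq\omega_p\leq1$, and $s\mapsto\omega_p(s\xi)$ is non-increasing on $(0,\infty)$. If $E\subset T_pM$ is a Borel set of timelike vectors with $\|\xi\|\leq L$, then
\[
\int_E\omega_p\leq\vol\big(\exp_p(E\cap\cD_p)\big)\leq\Big(\frac{\sinh L}{L}\Big)^n\int_E\omega_p .
\]
\end{Lemma}

\begin{proof}
Since $\mathrm{Ric}(u,u)\geq-n$ for unit timelike $u$, the first sentence is the Lorentzian Bishop--Gromov inequality along a maximiser \cite{ES,TG}. The set of $\xi\in\cD_p$ whose geodesic does not maximise beyond $t=1$ meets each ray at most once, so it has measure zero. On the rest of $\cD_p$ the map $\exp_p$ is injective, and the area formula applies.
\end{proof}

\section{Strained diamonds}\label{sec:strained}

\subsection{The approximate stacking principle}

A future directed unit timelike vector field $V$ determines the Riemannian metric $h=g+2V^\flat\otimes V^\flat$, which has the same volume form as $g$. We write $|\cdot|$ for its norm. The curvature of $h$ will play no role. In an orthonormal frame containing $V$ one checks that $|g(\xi,\eta)|\leq|\xi||\eta|$ for all $\xi,\eta$, and that
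\begin{equation}\label{eq:linalg}
\frac{|\xi|}{3|w|}\leq-g(w,\xi)\leq|w||\xi|
\end{equation}
for future directed unit timelike $w$ and future directed causal $\xi$. Also $|w|\geq1$, and bounding $|w|$ is the same as bounding $\ma(w,V)$.

\begin{definition}[Almost static regions]
Let $\Lambda\geq1$. A \emph{$\Lambda$-static region} consists of an open causally convex set $\Omega\subset M$, a smooth future directed unit timelike field $V$ on $\Omega$, and a continuous function $T\colon\Omega\to[0,\Lambda]$, with the following properties.
\begin{itemize}
\item[(S1)] At every point, $T$ has a lower support with differential $-g(w,\cdot)$ for some future directed unit timelike $w$ with $|w|\leq\Lambda$. We call such vectors $w$ \emph{admissible}.
\item[(S2)] Every timelike geodesic $\gamma$ in $\Omega$ satisfies $|\gamma'(s)|\leq\Lambda|\gamma'(s')|$ for all $s,s'$.
\end{itemize}
\end{definition}

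In a product $\R\times S$ with $V=\partial_t$, condition (S2) holds with constant $1$ by conservation of energy.

\begin{Proposition}[Approximate stacking]\label{prop:stack}
Let $\tau(o,q)\leq L$, and put
\[
\Omega=\{x:\tau(o,x)>\ell/4,\ \tau(x,q)>\ell/4\},\qquad T=\tau(o,\cdot).
\]
There is a field $V$ for which $(\Omega,V,T)$ is a $\Lambda$-static region, with $\Lambda=\Lambda(\ell,L)$. Moreover, $\tau(\cdot,q)$ is $\Lambda$-Lipschitz along curves in $(\Omega,h)$.
\end{Proposition}

\begin{proof}
The set $\Omega$ is open, and it is causally convex by the reverse triangle inequality. For $x\in\Omega$, let $u$ be the tangent at $x$ of a maximiser from $o$, and let $w$ be that of a maximiser to $q$. Lemma \ref{lem:hinge} with $s=-\tau(o,x)$ gives
\[
\cosh L\geq\sinh^2(\ell/4)\cosh\ma(u,w).
\]
Thus the set $\mathcal U(x)$ of all such vectors $u$ and $w$ has diameter at most some $\theta_0(\ell,L)$.

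Extend an element of $\mathcal U(x)$ to a smooth unit field. By compactness of maximisers, at all $x'$ near $x$ this field has angle at most $\theta_0+1$ with every element of $\mathcal U(x')$. Patch these fields by a partition of unity and normalise. Balls in $\mathbb H^n$ are convex, so the resulting field $V$ has the same property everywhere. Hence all elements of all $\mathcal U(x)$ have $h$-norm at most $C$. Now (S1) and the Lipschitz bound follow from Lemma \ref{lem:hess}.

For (S2), let $\gamma$ be a future directed unit speed timelike geodesic in $\Omega$. By Lemma \ref{lem:hess}, both
\[
f_-=\cosh\tau(o,\gamma(\cdot))\qquad\text{and}\qquad f_+=\cosh\tau(\gamma(\cdot),q)
\]
are convex. At the parameter $s$ they have lower supports with slopes
\[
k_-(s)=-\sinh\tau(o,\gamma(s))\,g(u,\gamma'(s)),\qquad k_+(s)=\sinh\tau(\gamma(s),q)\,g(w,\gamma'(s)),
\]
for some $u,w\in\mathcal U(\gamma(s))$. Both time separations lie in $[\ell/4,L]$. So by \eqref{eq:linalg}, $k_-(s)$ and $-k_+(s)$ lie between $c|\gamma'(s)|$ and $C|\gamma'(s)|$. By convexity, $k_-$ is non-decreasing and $-k_+$ is non-increasing. For $s<s'$, the first fact gives $|\gamma'(s)|\leq C|\gamma'(s')|$, and the second gives $|\gamma'(s')|\leq C|\gamma'(s)|$.
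\end{proof}

\subsection{Time separation versus Riemannian distance}

For the rest of the paper, fix an $(\ell,L)$-strained diamond $J=J(a,b)$ with points $o,q$, and let $(\Omega,V,T)$ be as in Proposition \ref{prop:stack}. Let $d$ be the length distance of $(\Omega,h)$, let $B(p,r)$ be its open balls, and let $\Phi_s$ be the flow of $V$.

The functions $T$ and $\tau(\cdot,q)$ are $\Lambda$-Lipschitz and at least $\ell$ on $J$. Hence $\{d(\cdot,J)\leq\ell/(2\Lambda)\}$ is a compact subset of $\Omega$. Put $\cN=\{d(\cdot,J)\leq r_0\}$, where $r_0\leq\ell/(4\Lambda)$ is a small constant. Closed balls of small radius about points of $\cN$ are then compact, and $\Phi_s$ is defined on them for small $|s|$.

\begin{Lemma}[Comparison of $\tau$ and $d$]\label{lem:taud}
Let $x,y,x',y'\in\Omega$.
\begin{enumerate}
\item $|T(x)-T(y)|\leq\Lambda d(x,y)$. If $x\leq y$, every causal curve from $x$ to $y$ has $h$-length at most $3\Lambda(T(y)-T(x))$. In particular, in this case $\tau(x,y)\leq Cd(x,y)$, and both are at most $C$.
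\item Along any maximiser $\sigma$ from $x$ to $y$,
\[
c\,\frac{d(x,y)}{\tau(x,y)}\leq|\sigma'|\leq C\,\frac{d(x,y)}{\tau(x,y)} .
\]
\item With $\rho=d(x,x')+d(y,y')$, we have $|\tau(x,y)^2-\tau(x',y')^2|\leq C\rho\,(d(x,y)+\rho)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Causal curves between points of $\Omega$ stay in $\Omega$. Apply (S1) and \eqref{eq:linalg} along curves parametrised by $h$-arclength.

(ii) By (i), the $h$-length of $\sigma$ lies between $d(x,y)$ and $3\Lambda^2d(x,y)$. By (S2), $|\sigma'|$ differs from its mean value by at most the factor $\Lambda$.

(iii) At a point $z\in\Omega$ with $z\ll y$, Lemma \ref{lem:hess} and (ii) give a lower support of $\tau(\cdot,y)^2$ whose differential has norm at most $Cd(z,y)$. At all other points the zero function is a lower support. Integrate along almost shortest curves from $x$ to $x'$. Then move $y$ to $y'$ in the same way.
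\end{proof}

\begin{Corollary}[Cones along the flow]\label{cor:cone}
There is a constant $A\geq1$ with the following property. Let $p\in\cN$, $d(p,x)\leq r$, and let $s\geq Ar$ be small. Then $\tau(p,\Phi_sx)$, $\tau(\Phi_{-s}x,p)$ and $\tau(\Phi_{-s}p,x)$ are all at least $s/2$.
\end{Corollary}

\begin{proof}
We have $\tau(x,\Phi_sx)\geq s$ and $d(x,\Phi_sx)\leq s$. Lemma \ref{lem:taud}(iii) gives $\tau(p,\Phi_sx)^2\geq s^2-Cr(s+r)$, which is at least $s^2/4$ if $A$ is large. The other cases are the same.
\end{proof}

\subsection{Covering estimates}

\begin{Lemma}[Covering inside a cone]\label{lem:cover}
Let $p\in\Omega$, $r>0$, $\beta\geq1$ and $\delta\in(0,1)$. The set
\[
P(p,r,\beta)=\{x\in\Omega:\tau(p,x)\geq r/\beta,\ d(p,x)\leq\beta r\}
\]
is a union of at most $C_\beta\delta^{-(n+1)}$ sets of diameter at most $\delta r$.
\end{Lemma}

\begin{proof}
For $i=1,2$, let $\sigma_i$ be a maximiser of length $l_i$ from $p$ to $x_i\in P(p,r,\beta)$, with initial vector $\xi_i$. By Lemma \ref{lem:taud}(ii), $|\xi_i|\leq C_\beta r$. It is therefore enough to prove
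\[
d(x_1,x_2)\leq C_\beta|\xi_1-\xi_2| .
\]
Write $|\xi_1-\xi_2|=\eta r$. Since $d(x_1,x_2)\leq2\beta r$, we may assume that $\eta>0$ is small in terms of $\beta$. The vectors $\xi_i/r$ lie in a fixed compact subset of the open future cone. Hence $|l_1-l_2|\leq C_\beta\eta r$, and the angle $\theta$ between $\sigma_1$ and $\sigma_2$ is at most $C_\beta\eta$.

Put $s_0=\min(l_1,l_2)-Q\eta r$, with $Q$ to be chosen. By Lemma \ref{lem:taud}(i), $\sinh l_i\leq C_\beta r$. For $0\leq s\leq s_0$, the function $H$ of Lemma \ref{lem:hinge} for the hinge $(\sigma_1,\sigma_2)$ satisfies
\[
H(s)=\cosh(l_2-s)-\sinh l_2\sinh s\,(\cosh\theta-1)\geq1+\tfrac12Q^2\eta^2r^2-C_\beta\eta^2r^2 .
\]
Fix $Q=Q(\beta)$ so large that the right hand side exceeds $1$. Then $s_0>0$ because $\eta$ is small. We obtain $\sigma_1(s_0)\ll x_2$, and by symmetry $\sigma_2(s_0)\ll x_1$.

By Lemma \ref{lem:taud}(ii), $d(\sigma_i(s_0),x_i)\leq C_\beta\eta r$. Hence
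\[
T(x_2)\leq T(\sigma_2(s_0))+C_\beta\eta r\leq T(x_1)+C_\beta\eta r\leq T(\sigma_1(s_0))+C_\beta\eta r .
\]
Lemma \ref{lem:taud}(i) now gives $d(\sigma_1(s_0),x_2)\leq C_\beta\eta r$, and the claim follows.
\end{proof}

\begin{Proposition}[Doubling]\label{prop:doubling}
Let $\delta\in(0,1)$.
\begin{enumerate}
\item $J$ is a union of at most $C\delta^{-(n+1)}$ sets of diameter at most $\delta$.
\item For $p\in\cN$ and small $r$, the ball $B(p,r)$ is a union of at most $C\delta^{-(n+1)}$ sets of diameter at most $\delta r$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $a'$ be the midpoint of a maximiser from $o$ to $a$. Then $a'\in\Omega$ and $J\subset P(a',1,C)$. By Corollary \ref{cor:cone}, $B(p,r)\subset P(\Phi_{-Ar}p,r,C)$. Apply Lemma \ref{lem:cover} in both cases.
\end{proof}

\begin{remark}[Coverings]\label{rem:lift}
The universal cover $\tilde M$ is globally hyperbolic and satisfies the same curvature bound. Conditions (S1) and (S2) make no reference to maximality. So the preimage $\tilde\Omega$ of $\Omega$, with the lifts of $V$ and $T$, is again a $\Lambda$-static region. Closed balls of small radius about points over $\cN$ are compact, because $h$-geodesics lift. Nothing else was used in Lemma \ref{lem:taud}, Corollary \ref{cor:cone}, Lemma \ref{lem:cover} and Proposition \ref{prop:doubling}(ii). They therefore hold in $\tilde\Omega$ with the same constants.
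\end{remark}

\section{Critical points and concave functions}\label{sec:critical}

\subsection{Critical points of the time separation}

The next definition takes the place of the critical points of Grove and Shiohama \cite{GS}. The two lemmas after it correspond to Gromov's angle estimate \cite{Gr81} and to the isotopy lemma.

\begin{definition}[Critical points]
Let $p,y\in\Omega$ with $p\ll y$. We call $y$ \emph{critical for $p$} if two maximisers from $p$ arrive at $y$ with an angle of at least $2$ between them.
\end{definition}

\begin{Lemma}[Few scales are critical]\label{lem:few}
For every $\beta\geq1$ there are $m_\beta>1$ and $k_\beta$ with the following property. If $y_1,\dots,y_k$ are critical for $p$, with $d(p,y_i)\leq\beta\tau(p,y_i)$ and $\tau(p,y_{i+1})\geq m_\beta\tau(p,y_i)$, then $k\leq k_\beta$.
\end{Lemma}

\begin{proof}
Choose maximisers $\sigma_i$ from $p$ to $y_i$. For $i<j$ put $s=\tau(p,y_i)$, $l=\tau(p,y_j)$ and $l'=\tau(y_i,y_j)$. Lemma \ref{lem:taud}(iii) gives $|l^2-l'^2|\leq C_\beta sl$. So $l'\geq l/2$ if $m_\beta$ is large. By Lemma \ref{lem:taud}(ii), all maximisers between $p,y_i,y_j$ then have $h$-speed at most $C_\beta$. Thus all angles between them are bounded in terms of $\beta$, and \eqref{eq:hinge} applies for large $m_\beta$.

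Fix a maximiser from $y_i$ to $y_j$. Since $y_i$ is critical, some maximiser from $p$ to $y_i$ meets it at an angle of at least $1$. Applying \eqref{eq:hinge} at $y_i$ with parameter $-s$ gives
\[
l\geq l'+s\cosh1-C_\beta s^2/l .
\]
Applying it at $p$, with $\theta=\ma(\sigma_i'(0),\sigma_j'(0))$, gives
\[
l'\geq l-s\cosh\theta-C_\beta s^2/l .
\]
Hence $\cosh\theta\geq\cosh1-C_\beta/m_\beta$, and so $\theta\geq1/2$ if $m_\beta$ is large. The vectors $\sigma_i'(0)$ thus form a $1/2$-separated set in a ball of radius $C_\beta$ in $\mathbb H^n$. This bounds $k$.
\end{proof}

\begin{Lemma}[Deformation]\label{lem:deform}
There are constants $\beta\geq1$ and $\mu\geq3$ with the following property. Let $p\in\cN$ and let $r$ be small. Suppose that no point $y$ with
\begin{equation}\label{eq:scale}
d(p,y)\leq\beta\tau(p,y),\qquad r/\mu\leq\tau(p,y)\leq\mu r
\end{equation}
is critical for $p$. Then the inclusion $B(p,3r)\to B(p,\mu r)$ is homotopic to a map into $B(p,r/2)$.
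\end{Lemma}

\begin{proof}
We first push the ball into a cone with apex $p$, and then slide it down that cone. Put $e=T-T(p)$, $s=3Ar$ and $\rho=r/(7\Lambda)$. On $I^+(p)\cap\Omega$, Lemma \ref{lem:taud}(i) gives
\begin{equation}\label{eq:e}
e/\Lambda\leq d(p,\cdot)\leq3\Lambda e,\qquad\tau(p,\cdot)\leq3\Lambda e .
\end{equation}
For a constant $\alpha\geq4\Lambda$ to be chosen, define the compact sets
\[
Z=\{y\in\Omega:\rho\leq e(y)\leq2\Lambda s,\ e(y)\leq\alpha\tau(p,y)\},\qquad Z_0=\{y\in Z:e(y)=\alpha\tau(p,y)\}.
\]
The homotopy $\Phi_t$, $0\leq t\leq s$, moves $B(p,3r)$ inside $B(p,2s)$. By Corollary \ref{cor:cone}, it ends at points with $\tau(p,\cdot)\geq s/2$. By \eqref{eq:e}, these points lie in $Z$. Once $\alpha$ is fixed, we take $\beta=3\Lambda\alpha$, and $\mu$ so large that $\mu r>6\Lambda^2s$ and \eqref{eq:scale} holds on $Z_0$.

Let $y\in Z_0$. Then $d(p,y)\geq\alpha\tau(p,y)/\Lambda$. By Lemma \ref{lem:taud}(ii), the tangent at $y$ of every maximiser from $p$ has $h$-norm at least $c\alpha$, with $c$ independent of $\alpha$. Fix one such tangent $u$ and put $X=V-u$. Let $u'$ be any such tangent, and let $w$ be admissible. Since $y$ is not critical, \eqref{eq:linalg} gives
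\[
-g(u',X)\geq\frac{|u'|}3-\cosh2,\qquad -g(w,X)\leq\Lambda-\frac{|u|}{3\Lambda}.
\]
Fix $\alpha$ so large that this implies
\begin{equation}\label{eq:X}
-g(u',X)>0,\qquad-g(w,X)<0 .
\end{equation}
By compactness of maximisers, \eqref{eq:X} persists near $y$ for a smooth extension of $X$. Near a point of $Z\setminus Z_0$ we use $X=-V$ instead, on a neighbourhood whose closure misses $Z_0$. This field satisfies the second inequality in \eqref{eq:X}.

Add up finitely many of these fields with non-negative cut-off functions. We obtain a smooth field $X$ with compact support in $I^+(p)\cap\Omega$ whose flow has the following properties. By (S1), $e$ does not increase along it, and on $Z$ it decreases at a rate bounded away from zero. By Lemma \ref{lem:hess}, $\tau(p,\cdot)$ does not decrease along it near $Z_0$.

In particular, $\alpha\tau(p,\cdot)-e$ does not decrease near $Z_0$. So a flow line starting in $Z$ stays in $Z$ as long as $e\geq\rho$. After some finite time, all of $Z$ has been carried into $I^+(p)\cap\{e\leq\rho\}$. By \eqref{eq:e}, this set lies in $B(p,r/2)$, and the whole deformation takes place in $B(p,\mu r)$.
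\end{proof}

\subsection{Non-collapsed diamonds}

In this subsection we assume $\vol J\geq v$, and constants may also depend on $v$. Our aim is uniform local contractibility.

\begin{Lemma}[Volume of balls]\label{lem:vol}
If $r_0$ is small, then $\vol B(p,r)\geq cr^{n+1}$ for all $p\in\cN$ and all small $r$.
\end{Lemma}

\begin{proof}
Let $z\in\Omega$, and let $Y\subset\Omega$ be a compact set of points timelike related to $z$. For $t\in(0,1)$ put
\[
Y_{z,t}=\{\exp_z(t\xi):\xi\in\cD_z,\ \exp_z\xi\in Y\}.
\]
Lemma \ref{lem:bishop} gives $\vol Y_{z,t}\geq ct^{n+1}\vol Y$. Lemma \ref{lem:taud}(i),(ii) gives $Y_{z,t}\subset B(z,Ct)$.

Let $b'\in\Omega$ be the midpoint of a maximiser from $b$ to $q$, so that $\tau(\cdot,b')\geq\ell/2$ on $J$. Put $Y=J_{b',t_0}$. If the constants $t_0$ and $r_0$ are small, Lemma \ref{lem:taud}(iii) gives $\tau(p,y)\geq\ell/4$ for all $p\in\cN$ and $y\in Y$. Now $\vol Y\geq c$, and $Y_{p,r/C}\subset B(p,r)$.
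\end{proof}

The next lemma shows that the time separation detects every displacement to first order, including spacelike ones. We measure the displacement by light signals, as is done for parallel lines in \cite[Sec.\ 4.2]{BORS}.

\begin{Lemma}[Separation]\label{lem:sep}
There are constants $\delta>0$ and $\beta_1\geq1$ with the following property. Let $p\in J$, and let $\rho=d(p,x)>0$ be small. Then there is a closed ball $Y_x$ of radius $\delta\rho$ such that either all $y\in Y_x$ satisfy
\begin{equation}\label{eq:sep}
d(p,y)\leq\beta_1\rho,\qquad\tau(p,y)\geq\rho/\beta_1,\qquad\tau(x,y)\geq\tau(p,y)+\rho/\beta_1,
\end{equation}
or all $y\in Y_x$ satisfy the time-reversed inequalities.
\end{Lemma}

\begin{proof}
Among $|s|\leq A\rho$, put
\[
s_+=\inf\{s:p\ll\Phi_sx\},\qquad s_-=\sup\{s:\Phi_sx\ll p\}.
\]
By Corollary \ref{cor:cone}, $-A\rho<s_-\leq s_+<A\rho$. Also $\Phi_{s_-}x\leq p\leq\Phi_{s_+}x$, so Lemma \ref{lem:taud}(i) gives $d(p,\Phi_{s_+}x)\leq3\Lambda^2(s_+-s_-)$. Therefore
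\[
\rho\leq|s_+|+3\Lambda^2(s_+-s_-)\leq7\Lambda^2\max(s_+,-s_-).
\]
Put $\rho'=\rho/(7\Lambda^2)$. We treat the case $s_+\geq\rho'$. The case $-s_-\geq\rho'$ is its time reverse.

The function $\tau(p,\Phi_sx)$ vanishes at $s=s_+$ and is at least $A\rho/2$ at $s=A\rho$. So it equals $\rho'/4$ at some $s$ in between. The point $y_0=\Phi_sx$ satisfies $\tau(x,y_0)\geq s\geq\rho'$ and $d(p,y_0)\leq(A+1)\rho$. By Lemma \ref{lem:taud}(iii), if $\delta$ is small and $d(y_0,y)\leq\delta\rho$, then
\[
\rho'/8\leq\tau(p,y)\leq\rho'/2,\qquad\tau(x,y)\geq3\rho'/4 .
\]
This gives \eqref{eq:sep}.
\end{proof}

We now adapt Perelman's construction of concave functions \cite{Pe94}, see also \cite{Ka}.

\begin{Proposition}[Concave functions]\label{prop:concave}
Let $p\in J$ and let $r$ be small. Then there are $\rho\in[cr,r]$ and a function $F$ on $B(p,2\rho)$ such that
\begin{enumerate}
\item $F(p)=0$, and $F$ is $C$-Lipschitz along curves;
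\item $F(x)\leq-\rho/\beta_1$ whenever $d(p,x)=\rho$;
\item $F$ is strictly concave along every non-constant $g$-geodesic, of any causal character.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: Choice of scale.} Put
\[
\cK=\{\xi\in T_pM\text{ timelike}:\|\xi\|\geq1/\beta_1,\ |\xi|\leq C\beta_1\}.
\]
For $\rho=d(p,x)$ small, let $E_x$ be the set of $\xi$ with $\rho\xi\in\cD_p$ and $\exp_p(\rho\xi)\in Y_x$. By Lemma \ref{lem:taud}(ii), $E_x\subset\cK$ for a suitable $C$. By Lemmas \ref{lem:bishop} and \ref{lem:vol}, there is a constant $\kappa>0$ such that
\[
\int_{E_x}\omega_p(\rho\xi)\,d\xi\geq2\kappa .
\]

Let $m\geq2$ be a large constant. It is chosen in Step 3, and the constants before that point do not depend on it. The function $I(s)=\int_\cK\omega_p(s\xi)\,d\xi$ is monotone with values in $[0,C]$. So there is an integer $0\leq i\leq C/\kappa$ such that $R=rm^{-i}$ and $\rho=R/m$ satisfy $I(\rho)-I(R)\leq\kappa$. We keep this $\rho$.

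Fix $x$ with $d(p,x)=\rho$. Since $\omega_p(R\xi)\leq\omega_p(\rho\xi)$ for every $\xi$, we have $\int_{E_x}\omega_p(R\xi)\,d\xi\geq\kappa$. Hence
\[
W=\exp_p(RE_x\cap\cD_p)\qquad\text{satisfies}\qquad\vol W\geq\kappa R^{n+1}.
\]
By (S2), the geodesics defining $W$ stay in $B(p,CR)\subset\Omega$.

\emph{Step 2: Time separation to points of $W$.} We assume that \eqref{eq:sep} holds, the other case being symmetric. For $z\in W$ put $f_z=\tau(p,z)-\tau(\cdot,z)$. Some maximiser from $p$ to $z$ passes through a point $y\in Y_x$. Thus
\[
\tau(x,z)\geq\tau(x,y)+\tau(y,z)\geq\tau(p,z)+\rho/\beta_1,\qquad\text{that is,}\qquad f_z(x)\leq-\rho/\beta_1 .
\]
We have $\tau(p,z)\geq R/\beta_1$. For large $m$, Lemma \ref{lem:taud} shows that every $x'\in B(p,2\rho)$ has $cR\leq\tau(x',z)\leq CR$, and that maximisers from $x'$ to $z$ have $h$-speed at most $C$. By Lemma \ref{lem:hess}, $f_z$ is $C$-Lipschitz along curves in $B(p,2\rho)$, and along any geodesic $\gamma$ in this ball
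\begin{equation}\label{eq:semi}
(f_z\circ\gamma)''\leq\frac CR|\gamma'|^2 .
\end{equation}

Next fix $x'\in B(p,2\rho)$, a vector $\zeta\in T_{x'}M$ with $|\zeta|=1$, and $\eta>0$. Consider the points $z\in W$ for which some maximiser $\sigma$ from $x'$ to $z$ has $|g(\sigma'(0),\zeta)|\leq\eta$. The initial vectors of these maximisers lie in the slab
\[
\{\xi:|\xi|\leq CR,\ |g(\xi,\zeta)|\leq C\eta R\}.
\]
By Lemma \ref{lem:bishop}, these points fill a volume of at most $C\eta R^{n+1}$. Fix the constant $\eta$ so that this is at most $\frac12\vol W$.

Wherever $f_z\circ\gamma$ is differentiable, its derivative equals $-g(\sigma'(0),\gamma')$ for every maximiser $\sigma$ to $z$, by Lemma \ref{lem:hess}. Fubini's theorem therefore gives, at almost every parameter,
\begin{equation}\label{eq:nondeg}
\frac1{\vol W}\int_W\big((f_z\circ\gamma)'\big)^2\,dz\geq\frac{\eta^2}2|\gamma'|^2 .
\end{equation}

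\emph{Step 3: Averaging.} Put $\chi(t)=t-Qt^2/R$ and
\[
F_x=\frac1{\vol W}\int_W\chi\circ f_z\,dz .
\]
On $B(p,2\rho)$ we have $|f_z|\leq CR/m$. So $1/2\leq\chi'(f_z)\leq3/2$ once $m$ is large compared to $Q$. By \eqref{eq:semi} and \eqref{eq:nondeg}, in the sense of distributions,
\[
(F_x\circ\gamma)''\leq\frac{C-Q\eta^2}R|\gamma'|^2 .
\]
Choose first $Q$ with $C-Q\eta^2\leq-1$, and then $m$. Now $F_x$ satisfies (i). Since $\chi(t)\leq t$, it also satisfies $F_x(x)\leq-\rho/\beta_1$.

Finally let $F$ be the infimum of the $F_x$ over all $x$ with $d(p,x)=\rho$. Property (i) and the inequality $(F_x\circ\gamma)''\leq-|\gamma'|^2/R$ pass to the infimum, and (ii) holds by construction.
\end{proof}

\begin{Lemma}[Superlevel sets]\label{lem:super}
Let $U\subset M$ be open. Let $F\colon U\to\R$ be locally Lipschitz and strictly concave along non-constant geodesics. If $E=\{F\geq t\}$ is compact, then every connected subset of $E$ is contractible in $U$.
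\end{Lemma}

\begin{proof}
A convex normal neighbourhood in $U$ contains at most one local maximum of $F$, and such a maximum is strict. So $E$ contains only finitely many local maxima $p_i$. Choose disjoint coordinate balls $U_i\ni p_i$, relatively compact in $U$, and numbers $t_i$ with $\max_{\partial U_i}F<t_i<F(p_i)$. Put $U_i'=U_i\cap\{F>t_i\}$.

A point $x$ of the compact set $E'=E\setminus\bigcup U_i'$ is not a local maximum. So a convex normal neighbourhood of $x$ contains a point $y$ with $F(y)>F(x)$. By concavity, the field $X(x')=\exp_{x'}^{-1}y$ satisfies $dF(X)\geq F(y)-F(x')$ wherever $F$ is differentiable. Near $x$ the right hand side is bounded below by a positive number.

Adding up finitely many such fields with cut-offs, we get a compactly supported smooth field $X$. Almost everywhere $dF(X)\geq0$, and near $E'$ it is bounded below by a positive number. By Fubini's theorem in flow boxes and continuity, $F$ obeys the corresponding inequalities along every flow line. Hence the forward flow preserves $E$ and each $U_i'$, and after a finite time it maps $E$ into $\bigcup U_i'$. A connected subset lands in a single $U_i$, which is contractible.
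\end{proof}

\begin{Corollary}[Local contractibility]\label{cor:lgc}
For $p\in J$ and small $r$, the ball $B(p,cr)$ is contractible in $B(p,r)$.
\end{Corollary}

\begin{proof}
Take $\rho$ and $F$ from Proposition \ref{prop:concave}, and put $U=B(p,\rho)$. The set $U\cap\{F\geq-\rho/(2\beta_1)\}$ is compact by (ii), and it contains $B(p,c\rho)$ by (i). Apply Lemma \ref{lem:super}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

At this point a neighbourhood of $J$ carries a distance $d$ with three properties. It is doubling. At each point, only boundedly many well-separated scales obstruct the deformation of a ball into a smaller one. If the volume of $J$ is bounded below, it is uniformly locally contractible. We now combine these facts with the topological and algebraic arguments of the Riemannian theory.

We use the following facts about a Cauchy hypersurface $\Sigma$ \cite{ON}. It is a closed achronal topological hypersurface, and $M$ is the disjoint union of $I^-(\Sigma)$, $\Sigma$ and $I^+(\Sigma)$. The inclusion $\Sigma\to M$ is a homotopy equivalence. This last fact gives the second sentences of Theorems \ref{thm:betti} and \ref{thm:margulis} from the first.

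\subsection{Betti numbers}

We follow Gromov's induction \cite{Gr81}, see also \cite{Ab,Ch91}. For $U\subset U'$, let $\rk(U,U')$ be the rank of $H_*(U;\mathbb F)\to H_*(U';\mathbb F)$.

\begin{Lemma}[Gromov's covering lemma]\label{lem:top}
Let $U_i^0\subset\dots\subset U_i^{n+2}$, $1\leq i\leq N$, be open subsets of $M$. Suppose that $\rk\big(\bigcap_{i\in I}U_i^j,\bigcap_{i\in I}U_i^{j+1}\big)\leq R$ for all $j$ and all non-empty $I$. Then
\[
\rk\Big(\bigcup_iU_i^0,\bigcup_iU_i^{n+2}\Big)\leq(n+2)^2\,2^NR .
\]
\end{Lemma}

\begin{proof}
Only degrees $k\leq n+1$ contribute. The Mayer--Vietoris spectral sequence filters $H_k(\bigcup_iU_i^j)$, naturally in $j$, with at most $n+2$ graded pieces. Each piece is a subquotient of a direct sum of homology groups of the intersections. So the map from $j$ to $j+1$ has rank at most $2^NR$ on each piece. It therefore sends a subspace of codimension at most $2^NR$ of each filtration step into the next lower step. The composition of $n+2$ such maps vanishes on a subspace of codimension at most $(n+2)2^NR$. Now sum over $k$.
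\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Take $\beta,\mu$ from Lemma \ref{lem:deform}, and $m_\beta,k_\beta$ from Lemma \ref{lem:few}. Put
\[
\lambda=\mu+2,\qquad\nu=\lambda+2,\qquad\eta=\min\{1/8,\,1/(m_\beta\mu^2)\},
\]
and define $\cont(p,r)=\rk(B(p,r),B(p,\lambda r))$.

Suppose that finitely many balls $B(p_i,s)$ have a common point. For each $i$, their intersection lies in $B(p_i,s)$, and $B(p_i,\lambda s)$ lies in the intersection of the balls of radius $\nu s$. So for any $N$ centres, Lemma \ref{lem:top} gives
\begin{equation}\label{eq:top}
\rk\Big(\bigcup_iB(p_i,s),\bigcup_iB(p_i,\nu^{n+2}s)\Big)\leq(n+2)^2\,2^N\max_{i,\ 0\leq j\leq n+1}\cont(p_i,\nu^js).
\end{equation}

Say that $p$ \emph{has a critical point at scale $r$} if some $y$ satisfying \eqref{eq:scale} is critical for $p$. We claim that for $r$ small and $B(p,2r)\subset\cN$, one of the following holds, with a fixed constant $C_1\geq1$.
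\begin{itemize}
\item[(I)] There is $p'\in B(p,2r)$ with $\cont(p,r)\leq\cont(p',r/2)$.
\item[(II)] Every point of $B(p,2r)$ has a critical point at scale $r$. Moreover, there are $p'\in B(p,r)$ and $r'\leq\eta r$ with $\cont(p,r)\leq C_1\cont(p',r')$.
\end{itemize}
Suppose first that some $p'\in B(p,2r)$ has no critical point at scale $r$. We have $B(p,r)\subset B(p',3r)$, and both $B(p',\mu r)$ and $B(p',\lambda r/2)$ lie in $B(p,\lambda r)$. By Lemma \ref{lem:deform}, the inclusion $B(p,r)\to B(p,\lambda r)$ factors up to homotopy through $B(p',r/2)\to B(p',\lambda r/2)$. This gives (I).

Otherwise, use Proposition \ref{prop:doubling}(ii) to cover $B(p,r)$ by at most $C$ balls of radius $s=\eta\nu^{-(n+2)}r$ with centres in $B(p,r)$. The concentric balls of radius $\nu^{n+2}s$ lie in $B(p,\lambda r)$, so \eqref{eq:top} gives (II).

Now start from $p_1\in J$ and a small $r_1$, and apply the claim repeatedly. We obtain pairs $(p_i,r_i)$ with $r_{i+1}\leq r_i/2$ and $d(p_i,p_{i+1})\leq2r_i$. All the balls $B(p_i,2r_i)$ lie in $\cN$, and the $p_i$ converge to a point $p_\infty$ with $d(p_i,p_\infty)\leq4r_i$.

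If step $i$ is of type (II), then $d(p_i,p_\infty)\leq r_i+4\eta r_i<2r_i$. So $p_\infty$ has a critical point at scale $r_i$. The critical points coming from two different steps of type (II) have time separations from $p_\infty$ whose ratio is at least $1/(\eta\mu^2)\geq m_\beta$. By Lemma \ref{lem:few}, at most $k_\beta$ steps are of type (II).

For large $i$, the radius $r_i$ is below the injectivity radius of $h$ near $p_\infty$, so $\cont(p_i,r_i)=1$. Therefore
\[
\cont(p_1,r_1)\leq C_1^{k_\beta}\qquad\text{for all }p_1\in J\text{ and all small }r_1 .
\]
By Proposition \ref{prop:doubling}(i), $J$ is covered by at most $C$ balls of a fixed small radius with centres in $J$. One more application of \eqref{eq:top} gives $\rk(J,M)\leq C$.
\end{proof}

\subsection{Fundamental groups}

We use the following theorem of Breuillard, Green and Tao \cite[Cor.\ 11.2]{BGT}, in the same way as they do for their generalised Margulis lemma.

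\begin{Theorem}[Groups with a set of small doubling]\label{thm:bgt}
For every $N$ there is $k$ with the following property. Let a group $G$ be generated by a finite symmetric set $S$ containing the identity. If some finite set $\mathcal A\subset G$ satisfies $S^k\subset\mathcal A$ and $\#(\mathcal A\cdot\mathcal A)\leq N\#\mathcal A$, then $G$ is virtually nilpotent.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:margulis}]
Take $\varepsilon\leq1$ and $(\ell,L)=(1,3)$, so that all constants depend only on $n$. The reverse triangle inequality gives
\[
T(b)-T(a)\leq\tau(o,q)-\tau(b,q)-\tau(o,a)\leq\varepsilon .
\]
By Lemma \ref{lem:taud}(i), $J\subset B(a,\rho)$ with $\rho=4\Lambda\varepsilon$.

Let $\tilde a\in\tilde\Omega$ be a lift of $a$. For a deck transformation $\psi\in\pi_1(M,a)$, let $|\psi|$ be the distance in $\tilde\Omega$ from $\tilde a$ to $\psi\tilde a$. This is symmetric and subadditive. Put $S=\{\psi:|\psi|\leq3\rho\}$ and $G=\langle S\rangle$. Every loop in $B(a,\rho)$ at $a$ is homotopic to a product of loops in $\Omega$ of length at most $3\rho$. So $G$ contains the image of $\pi_1(J,a)$.

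Fix a small constant $r_1$, and let $\mathcal A=\{\psi\in G:|\psi|\leq r_1\}$. This set is finite, because the closed ball of radius $r_1$ about $\tilde a$ is compact. By Remark \ref{rem:lift}, $B(\tilde a,3r_1)$ is a union of $N=N(n)$ sets of diameter at most $r_1$. If $\psi,\psi'\in G$ move $\tilde a$ into the same one of these sets, then $\psi^{-1}\psi'\in\mathcal A$. Hence $\#(\mathcal A\cdot\mathcal A)\leq N\#\mathcal A$.

Take $k$ from Theorem \ref{thm:bgt}, and choose $\varepsilon$ so that $3k\rho\leq r_1$. Then $S$ is finite and $S^k\subset\mathcal A$. So $G$ is virtually nilpotent, and hence so are its subgroups.
\end{proof}

\subsection{Homeomorphism types}

A function $\varrho\colon[0,r_*)\to[0,\infty)$ with $\varrho(r)\geq r$ and $\varrho(r)\to0$ as $r\to0$ is a \emph{contractibility function} for a metric space if every ball of radius $r<r_*$ is contractible in the concentric ball of radius $\varrho(r)$. The following theorem is due to Petersen \cite{Pet} for homotopy types and to Ferry \cite{Fe} for homeomorphism types.

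\begin{Theorem}[Controlled finiteness]\label{thm:ferry}
A Gromov--Hausdorff precompact class of metric spaces which are closed topological $n$-manifolds and have a common contractibility function contains only finitely many homotopy types. If $n\neq3$, it contains only finitely many homeomorphism types.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Being closed in $J$, the hypersurface $\Sigma$ is a closed topological $n$-manifold. Equip it with the restriction of $d$. By Lemma \ref{lem:taud}(i) and Proposition \ref{prop:doubling}(i), its diameter and covering numbers are uniformly bounded. So our class is Gromov--Hausdorff precompact.

Let $p\in\Sigma$, let $r$ be small, and let $y\in B(p,r)$. By Corollary \ref{cor:cone}, $\Phi_{\pm Ar}y\in I^\pm(\Sigma)$. Hence there is exactly one $s(y)\in(-Ar,Ar)$ with $\Phi_{s(y)}y\in\Sigma$. It depends continuously on $y$, because $I^\pm(\Sigma)$ are open. The map $y\mapsto\Phi_{s(y)}y$ sends $B(p,r)$ into $\Sigma\cap B(p,(A+1)r)$ and fixes the points of $\Sigma$. Composing it with the contraction of Corollary \ref{cor:lgc}, we see that $\Sigma\cap B(p,cr)$ is contractible in $\Sigma\cap B(p,(A+1)r)$. So $\varrho(r)=Cr$ is a common contractibility function, and Theorem \ref{thm:ferry} applies.

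For $n=3$ we obtain finitely many fundamental groups. By the prime decomposition and geometrisation, only finitely many closed orientable $3$-manifolds have a given fundamental group \cite[Ch.\ 2]{AFW}. This proves the claim about $\Sigma$.

Finally, $M$ is diffeomorphic to $\R\times\Sigma'$ for a smooth Cauchy hypersurface $\Sigma'$, which is homeomorphic to $\Sigma$ \cite{BS}. For $n\leq3$ the smooth structure of $\Sigma'$ is unique. For $n\geq4$, the manifold $\R\times\Sigma$ has dimension at least $5$ and the homotopy type of a finite complex. It therefore has only finitely many smooth structures up to diffeomorphism \cite{KiSi}.
\end{proof}

\section{Applications and Outlook}\label{sec:appl}

If $K\leq0$ on timelike planes, the curvature bound is scale invariant. The constant in Theorem \ref{thm:betti} then depends only on $n$ and $L/\ell$. Theorem \ref{thm:margulis} becomes a quantitative form of the fact that a spacetime which splits over a compact factor has virtually abelian fundamental group.

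\begin{Corollary}[Topology limits the lifetime]
Let $(M,g)$ be globally hyperbolic of dimension $n+1$, with $K\leq0$ on timelike planes and with $\pi_1(M)$ not virtually nilpotent. Let $\gamma\colon[-R,R]\to M$ be a maximising unit speed timelike geodesic. If $0<D<R$ and $J(\gamma(-D),\gamma(D))$ contains a Cauchy hypersurface, then $R<(1+2/\varepsilon(n))D$.
\end{Corollary}

\begin{proof}
Rescale so that $R-D=1$. The diamond is then $(1,2+2D)$-strained, so Theorem \ref{thm:margulis} forces $2D>\varepsilon(n)$.
\end{proof}

\begin{remark}[The Riemannian theorems]
Let $(N,g_N)$ be closed with sectional curvature $\geq-1$ and diameter $\leq D$. The cone $(0,\infty)\times N$ with $g=-dt^2+t^2g_N$ is globally hyperbolic and has $K\leq0$ on timelike planes. Fix $y\in N$, and put
\[
o=(1,y),\qquad a=(2,y),\qquad b=(2e^{2D},y),\qquad q=(2e^{2D}+1,y).
\]
Then $J(a,b)$ is $(1,2e^{2D})$-strained and contains $\{2e^D\}\times N$. If $D$ is replaced by $D+1$, the diamond has volume at least $\vol N$. So our theorems contain Theorem \ref{thm:riem}, apart from the non-orientable three-dimensional case of (iii).
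\end{remark}

\begin{remark}[On the assumptions]
In the cone above, $J((e^{-2D},y),(1,y))$ contains a Cauchy hypersurface however large $D$ is. With $q=(2,y)$, all conditions for a $(1,2)$-strained diamond hold except the lower bound on $\tau(o,a)$. Taking for $N$ the product of a torus with a hyperbolic surface of large genus shows that this bound cannot be dropped. By time reversal, neither can the bound on $\tau(b,q)$. Cones over lens spaces show that Theorem \ref{thm:finite} needs the volume bound.

If $N$ has positive Ricci curvature and diameter at most $1$, then $\R\times N$ satisfies the strong energy condition and has a $(1,4)$-strained diamond containing a Cauchy hypersurface. For $n\geq4$ such $N$ can have arbitrarily large Betti numbers \cite{SY}, and for $n=4$ even with volume bounded below \cite{Pe97}. So Theorems \ref{thm:betti} and \ref{thm:finite} fail under a timelike Ricci bound.
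\end{remark}

Our results leave several questions open. We have not shown that the nilpotent subgroup in Theorem \ref{thm:margulis} has index bounded in terms of $n$, as it does in the Riemannian case \cite{KW}. That theorem might also hold under a timelike Ricci bound, although the failure of almost-splitting in that setting \cite{GGMOWZ} suggests that new ideas would be needed. Finally, Proposition \ref{prop:stack} rests only on the convexity of the time separation. It is therefore natural to look for versions of all three theorems for finite-dimensional Lorentzian length spaces.

\end{document}
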